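\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

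\begin{document}

\title[Extensions between Arthur packets]{Extensions between Arthur packets and the cohomology of graded Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ext-groups between tempered representations of a reductive $p$-adic group are exterior powers, governed by the centralizer of the Langlands parameter. We extend this to all microlocal Arthur packets, for all graded Hecke algebras that come from cuspidal local systems. To two Arthur parameters we attach a smooth affine variety with a regular function. We prove that the weight filtration on its cohomology, relative to a fibre of that function, gives the Ext-groups between the two packets in every degree.

We also bound the extensions between an Arthur packet and any irreducible module by the cohomology of a Lie algebra attached to the parameter. With the strong Macdonald theorem, this yields a product formula for the self-extensions of all powers of Speh representations.
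\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The higher extensions between irreducible smooth representations of a reductive $p$-adic group are well understood for two large families. Dat \cite{Dat} and Orlik \cite{Orl} found them for generalized Steinberg representations. Opdam and Solleveld \cite{OpSo} found them for tempered representations.

The natural next family consists of the members of Arthur packets, which should be the local components of square-integrable automorphic representations. Much less is known there. The problem was raised for Speh representations in \cite[Remark 5.2]{Qad}. It was solved recently for Speh modules and some other Arthur-type modules in type A by Chan and Zhou \cite{ChZh}, and modules with one $W$-type were treated by Chen \cite{Che}.

In this paper we work on the side of the dual group. Following Lusztig \cite{Lus}, Solleveld realized graded Hecke algebras as endomorphism algebras of equivariant sheaves on the nilpotent cone \cite{Sol1}. He localized that description at a central character in \cite{Sol2}, and suggested that it could lead to a geometric construction of Ext-groups. We give such a construction for Arthur packets.\\

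\textbf{Main results}\\
Let $G$ be a complex reductive group, possibly disconnected, and let $\kappa$ be a nondegenerate invariant symmetric bilinear form on its Lie algebra $\mf g$. Let $\sigma \in \mf g$ be such that $2\sigma$ is the derivative of a cocharacter. We denote the $j$-eigenspace of $\ad (\sigma)$ by $\mf g_j$, and we put
\[
G_0 = Z_G (\sigma), \qquad V = \mf g_1 .
\]
Let $\mh H$ be the direct sum of the algebras $\mh H (G,M,q\mc E) / (\mb r - \frac12)$ from \cite{Sol1}, over all conjugacy classes of cuspidal quasi-supports. Its irreducible modules $L_P$ with central character $\sigma$ are indexed by the simple $G_0$-equivariant perverse sheaves $P$ on $V$.

These modules describe smooth representations of $p$-adic groups, with $V$ as the variety of Langlands parameters, in the following cases \cite[Theorem E]{Sol2}:
\begin{itemize}
\item inner forms of general and special linear groups,
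\item classical groups,
\item principal series representations of quasi-split groups,
\item unipotent representations of arbitrary connected reductive groups.
\end{itemize}
In these cases our results are statements about Ext-groups of smooth representations.

An Arthur parameter $\psi$ with infinitesimal character $\sigma$ is a pair of commuting $\mf{sl}_2$-triples $(e_1,h_1,f_1)$, $(e_2,h_2,f_2)$ in $\mf g$, possibly zero, such that $h_1 + h_2 = 2 \sigma$. Let $Z_\psi \subset G$ be the centralizer of both triples and put $A_\psi = \pi_0 (Z_\psi)$. The element $s_\psi = \exp (\pi i h_2)$ is central in $Z_\psi$. Every $P$ has a microlocal stalk $\Phi_\psi (P)$ at the conormal vector $(e_1,f_2)$, which is a representation of $A_\psi$. As in \cite{Vog,CFMMX}, the Arthur packet of $\psi$ consists of the $L_P$ with $\Phi_\psi (P) \neq 0$. For $\rho \in \Irr (A_\psi)$ we write
\[
\Pi_{\psi,\rho} = \bigoplus\nolimits_P \Hom_{A_\psi}(\rho, \Phi_\psi (P)) \otimes L_P , \qquad
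\Pi_\psi = \bigoplus\nolimits_P \Phi_\psi (P) \otimes L_P .
\]
The first triple gives a graded Slodowy slice, and the second gives a function on it:
\[
N_\psi = V \cap \ker \ad (f_1), \qquad S_\psi = e_1 + N_\psi, \qquad \ell_\psi (s) = \kappa (f_2,s) .
\]
For two Arthur parameters $\psi,\psi'$ with infinitesimal character $\sigma$ we define
\begin{align*}
X & = \{ (g,s) \in G_0 \times S_\psi : g s \in S_{\psi'} \} , \\
X_1 & = \{ (g,s) \in X : \ell_\psi (s) + \ell_{\psi'}(gs) = 1 \} .
\end{align*}
The group $Z_\psi \times Z_{\psi'}$ acts on both by $(z,z') (g,s) = (z' g z^{-1}, zs)$.

\begin{thmintro}\label{thm:A}
(see Theorem \ref{thm:main}) \\
Let $\rho \in \Irr (A_\psi)$ and $\rho' \in \Irr (A_{\psi'})$. Put $\delta = 0$ if the signs $\rho (s_\psi)$ and $\rho' (s_{\psi'})$ agree, and $\delta = 1$ otherwise. Then $\dim \Ext^i_{\mh H} (\Pi_{\psi,\rho}, \Pi_{\psi',\rho'})$ is the multiplicity of $\rho \boxtimes \rho'^\vee$ in
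\[
\bigoplus\nolimits_m \Gr^W_{m+i-\delta} \, H^m (X,X_1 ;\C) .
\]
\end{thmintro}

Here $W$ is Deligne's weight filtration. The answer involves neither intersection cohomology nor the list of members of the packets. When $\psi = \psi'$ is tempered, $X$ is the group $Z_\psi$ and $X_1$ is empty, and we recover the exterior powers of \cite{OpSo}. For $i=0$ the theorem tells us when two Arthur packets meet.

The second result allows an arbitrary irreducible module in one argument. Let $\mc M_P$ be the simple equivariant $\mc D$-module on $V$ whose de Rham complex is the Verdier dual of $P$. For an irreducible algebraic $G_0$-representation $E$, let $m(E,P)$ be its multiplicity in $\Gamma (V,\mc M_P)$. The Lie algebra
\[
\mf z_\psi = \{ \xi \in \mf g_0 : [\xi,e_1] = [\xi,f_2] = 0 \}
\]
need not be reductive. It acts on $N_\psi \cong V / [\mf g_0,e_1]$.

\begin{thmintro}\label{thm:B}
(see Theorem \ref{thm:bound}) \\
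For every $\psi$ and every $E$:
\[
\sum\nolimits_P m(E,P) \dim \Ext^*_{\mh H}(\Pi_\psi, L_P) \; \leq \; \dim H^* (\mf z_\psi , E^\vee \otimes \det N_\psi ) .
\]
\end{thmintro}

This bound can be sharp for highly non-tempered parameters. Let $F$ be a non-archimedean local field and let $u$ be a Speh representation of a general linear group over $F$. Let $a$ and $b$ be the dimensions of the two irreducible $SL_2 (\C)$-representations in its Arthur parameter.

\begin{thmintro}\label{thm:C}
(see Theorem \ref{thm:Speh}) \\
Let $\pi = u \times \cdots \times u$, with $k$ factors. In the category of all smooth representations
\[
\sum\nolimits_i \dim \Ext^i (\pi,\pi) \, t^i = \prod\nolimits_{j=1}^{\min (a,b)} (1 + t^{2j-1})^k .
\]
\end{thmintro}

The case $k=1$ is in \cite{ChZh,Che}, and the tempered case is in \cite{OpSo}. In general $\mf z_\psi$ is a truncated current algebra, and we use the strong Macdonald theorem \cite{Han,FGT}.

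Two ideas in the proofs come from elsewhere. The relation between weights and minimal projective resolutions is due to Kato \cite{Kat}, who used it for the modules attached to single orbits. Section \ref{sec:weights} is a version of that for the diagonal bimodule. The filtration in the proof of Theorem \ref{thm:B} imitates the Kazhdan filtration for Slodowy slices \cite{GaGi}. We also mention that the vanishing cohomology of a function defined by a nilpotent element appears, for Kirillov--Reshetikhin modules, in \cite{VaVa}.\\

\textbf{Outlook}\\
Theorem \ref{thm:A} is a geometric formula. We do not obtain a closed combinatorial formula for all Arthur parameters. Example \ref{ex:GL8} shows that the pattern of Theorem \ref{thm:C} does not persist: a certain irreducible unitary representation of $GL_8 (F)$ has an Ext-algebra of dimension 24.

For general linear groups $\Pi_\psi$ is the irreducible representation attached to $\psi$ by Arthur \cite{CuRa}. For other groups $\Pi_{\psi,\rho}$ can be reducible, and Theorem \ref{thm:A} does not separate its summands. We also leave open how to describe the Yoneda product. It should come from multiplication in $G_0$.\\

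\textbf{Structure of the paper}\\
In Section \ref{sec:setup} we replace $\mh H$ by a positively graded algebra, and we check that this algebra is pure. In Section \ref{sec:weights} we express Ext-groups as multiplicities in a complex on $V \times V$. Section \ref{sec:Arthur} shows that at an Arthur parameter the microlocal stalk is a global relative cohomology group, from which Theorem \ref{thm:A} follows. Section \ref{sec:Lie} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Graded Hecke algebras at a central character}
\label{sec:setup}

We keep the notations of the introduction. The group $G_0$ has finitely many orbits on $V$. We write $\Hom^*$ for graded morphisms in the equivariant derived category $\mc D^b_{G_0}(V)$ and $\D$ for Verdier duality. Put
\[
\mc L = \bigoplus\nolimits_P P , \qquad \mc A = \Hom^* (\mc L,\mc L) ,
\]
where $P$ runs through the simple equivariant perverse sheaves on $V$. The algebra $\mc A$ lives in degrees $\geq 0$, its degree zero part is $\bigoplus_P \C$, and it is a finite module over $H^*_{G_0}(\mr{pt})$.

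\subsection{The extension algebra} \

Every $x \in V$ lies in an $\mf{sl}_2$-triple $(x,h,y)$ with $h \in \mf g_0$ and $y \in \mf g_{-1}$. Put $Q = Z_G (\sigma - h/2)$ and let $Z$ be the centralizer of the triple in $Q$. Then $Z$ is a maximal reductive subgroup of both $Z_{G_0}(x)$ and $Z_Q (x)$. So $\tau \in \Irr (\pi_0 (Z))$ determines local systems on $G_0 x$ and on $Q x$. Let $c(x,\tau)$ be the $G$-conjugacy class of the cuspidal quasi-support of the latter.

For each class $c = [M,\mc C,q\mc E]_G$ there is a semisimple complex $K_c \in \mc D^b_{G_0 \times \C^\times}(V)$, where $t \in \C^\times$ acts on $V$ by $t^{-2}$. It is called $K_{\sigma,1/2}$ in \cite{Sol2}, and it is zero if $(\sigma,\frac12)$ is not a central character for $c$. We use two known facts.
\begin{enumerate}[(i)]
\item The completions of $\mh H (G,M,q\mc E)$ and of $\End^*_{\mc D^b_{G_0 \times \C^\times}(V)}(K_c)$ at the central character $(\sigma,\frac12)$ are isomorphic \cite[Theorem A]{Sol2}.
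\item We have $c(x,\tau) = c$ if and only if $\tau$ occurs in the costalk of $K_c$ at $x$, if and only if a shift of $\IC (G_0 x,\tau)$ is a summand of $K_c$. See \cite[\S 3--4]{AMS} and \cite{Sol2}.
\end{enumerate}
The complex $\D K_c$ has the same simple summands as the complex for the dual cuspidal quasi-support. Hence (ii) also holds with stalks instead of costalks.

\begin{lem}\label{lem:orth}
If $c \neq c'$, then $\Hom^* (K_c,K_{c'}) = 0$.
\end{lem}
\begin{proof}
We filter $V$ by orbits. By (ii) it suffices to prove that
\begin{equation}\label{eq:orbit}
\Hom^*_{\mc D^b_Z (\mr{pt})}(\tau,\tau') = 0 \qquad \text{if } c(x,\tau) \neq c(x,\tau') .
\end{equation}
By \cite[Theorem C]{Sol1}, the $Q \times \C^\times$-equivariant derived category of the nilpotent cone of $Q$ is the orthogonal direct sum of subcategories indexed by cuspidal quasi-supports. Let $j$ be the inclusion of $Qx$ in that cone. The object $j_! \tau$ is indecomposable and has a nonzero map to a shift of $\IC (Qx,\tau)$. So these two lie in the same summand, and $j_! \tau$ is orthogonal to $j_! \tau'$. The stabilizer of $x$ in $Q \times \C^\times$ has reductive part isomorphic to $Z \times \C^\times$. This gives \eqref{eq:orbit}.
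\end{proof}

The central cocharacter $t \mapsto (t^{2\sigma},t)$ of $G_0 \times \C^\times$ acts trivially on $V$, and its image is a complement to $G_0$. For this decomposition, the endomorphism algebra in (i) is $\Hom^* (K_c,K_c) \otimes \C [\mb r]$ and the point $(\sigma,\frac12)$ becomes $(0,\frac12)$. With (ii) and Lemma \ref{lem:orth} we find that the completion of $\mh H$ at $\sigma$ is Morita equivalent with the completion of $\mc A$ along its grading.

We denote by $L_P$ both the one-dimensional left $\mc A$-module attached to $P$ and the corresponding $\mh H$-module. Both algebras are finite over a Noetherian central subalgebra, and completion is flat. Therefore
\begin{equation}\label{eq:HA}
\Ext^i_{\mh H}(L_P,L_{P'}) \cong \Ext^i_{\mc A}(L_P,L_{P'}) .
\end{equation}
As $\mh H$ has finite global dimension \cite[\S 1.2]{Sol1}, every finitely generated graded left or right $\mc A$-module has a finite minimal projective resolution.

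By the Artin--Rees lemma, the groups \eqref{eq:HA} may also be computed in the category of finite length modules. The same holds in a Bernstein block of a $p$-adic group. So the equivalences in \cite[Theorem E]{Sol2} preserve them.

\subsection{Purity} \

We use equivariant mixed Hodge modules \cite{Sai,Tub}. We take coefficients in a number field over which all irreducible representations of the relevant component groups are defined, and we tacitly extend scalars to $\C$. Each $P$ underlies a pure Hodge module, of some weight $w_P$.

For a complex $\mc F$ of equivariant mixed Hodge modules on $V$ we put
\[
h(\mc F) = \Hom^* (\mc L,\mc F) .
\]
This is a finitely generated graded right $\mc A$-module with a mixed Hodge structure. We call $h(\mc F)$ \emph{pure} if $\Hom^n (P,\mc F)$ is pure of weight $n - w_P$, for all $P$ and $n$.

\begin{lem}\label{lem:pure}
If $\mc F$ is pure of weight $0$, then $h(\mc F)$ is pure.
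\end{lem}
\begin{proof}
Let $(x,h,y)$ be as above. The slice $x + (V \cap \ker \ad (y))$ is transverse to the orbits, and the cocharacter $t^{2\sigma - h}$ of $G_0$ contracts it to $x$. By the usual contraction argument \cite{Spr}, the stalks and costalks at $x$ of a pure equivariant complex are pure. The ring $H^*_{Z^\circ}(\mr{pt})$ is pure as well. So for the inclusion $j$ of an orbit, $\Hom^n (j^* P, j^! \mc F)$ is pure of weight $n - w_P$. The lemma follows by filtering $V$ by orbits.
\end{proof}

\section{Weights and minimal resolutions}
\label{sec:weights}

We write $[\mc P : P]$ for the multiplicity of $P$ in the perverse sheaf underlying a mixed Hodge module $\mc P$. A subscript $j$ on a Tor-group refers to the grading of $\mc A$.

\begin{prop}\label{prop:Tor}
Suppose that $h(\mc F)$ is pure. Then, for all $i,j \in \Z$:
\[
\dim \Tor^{\mc A}_i (h(\mc F),L_P)_j = [ \Gr^W_j \, \pH^{j-i}(\mc F) : P ] .
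\]
\end{prop}
\begin{proof}
Polarizable pure Hodge structures are semisimple. So we can choose Hodge substructures $U_{P,j} \subset \Hom^j (P,\mc F)$ whose sum is a complement to $h(\mc F) \mc A^{>0}$. Polarizable mixed Hodge structures have no $\Ext^2$, so these inclusions come from a morphism of complexes of mixed Hodge modules
\[
\mc S_0 := \bigoplus\nolimits_{P,j} U_{P,j} \otimes P [-j] \longrightarrow \mc F =: \mc F_0 .
\]
The complex $\mc S_0$ is pure of weight $0$, and $h(\mc S_0) \to h(\mc F_0)$ is a projective cover. Complete the morphism to a distinguished triangle $\mc F_1 \to \mc S_0 \to \mc F_0$. Then $h(\mc F_1)$ is the kernel of that cover, and it is pure by Lemma \ref{lem:pure}.

We repeat this. We obtain distinguished triangles $\mc F_{i+1} \to \mc S_i \to \mc F_i$, with $\mc S_i$ pure of weight $0$, such that $h(\mc S_*)$ is the minimal projective resolution of $h(\mc F)$. In particular
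\begin{equation}\label{eq:Si}
\dim \Tor^{\mc A}_i (h(\mc F),L_P)_j = [\pH^j (\mc S_i) : P] .
\end{equation}
For large $i$ we have $h(\mc F_i) = 0$. Then $\mc F_i = 0$, because a simple subobject of its lowest perverse cohomology would give a nonzero element of $h(\mc F_i)$.

Fix $j$ and consider the cohomological functor $T^k = \Gr^W_j \, \pH^k$. We have $T^j (\mc S_i) = \pH^j (\mc S_i)$, and $T^k (\mc S_i) = 0$ for $k \neq j$. By descending induction on $i$, $T^k (\mc F_i) = 0$ for $k > j$ and $T^j (\mc S_i) \to T^j (\mc F_i)$ is surjective. The composition
\[
T^j (\mc S_{i+1}) \to T^j (\mc F_{i+1}) \to T^j (\mc S_i)
\]
is given by the entries in $\mc A^0$ of the differential of $h(\mc S_*)$. These vanish by minimality. As the first arrow is surjective, the second is zero. The long exact sequences now give
\[
T^j (\mc F_i) \cong T^j (\mc S_i), \qquad T^k (\mc F_i) \cong T^{k+1}(\mc F_{i+1}) \quad \text{for } k < j .
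\]
Hence $T^{j-i}(\mc F) \cong \pH^j (\mc S_i)$ for $i \geq 0$, and $T^{j-i}(\mc F) = 0$ for $i<0$. We conclude with \eqref{eq:Si}.
\end{proof}

We apply this to the group $G \times G$. Consider the map
\[
\alpha : G_0 \times V \to V \times V, \qquad \alpha (g,v) = (v,gv) .
\]
It is equivariant when $G_0 \times G_0$ acts on its domain by $(g_1,g_2)(g,v) = (g_2 g g_1^{-1}, g_1 v)$.

\begin{prop}\label{prop:diag}
For all simple equivariant perverse sheaves $P,P'$ on $V$ and all $i$:
\[
\dim \Ext^i_{\mh H}(L_P,L_{P'}) = \sum\nolimits_m [ \Gr^W_{m+i} \, \pH^m (\alpha_* \C) : P \boxtimes \D P' ] .
\]
\end{prop}
\begin{proof}
Write $n = \dim V$ and $\mc F = \alpha_* \C [2n](n)$. The variety $G_0 \times V$ is induced from $V$, with the action of the diagonal subgroup of $G_0 \times G_0$. By adjunction and the induction equivalence
\[
\Hom^* (P \boxtimes \D P', \mc F) \cong \Hom^* (P \otimes \D P', \C_V [2n](n)) \cong \Hom^* (P,P') ,
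\]
compatibly with Hodge structures. In degree $j$ this is pure of weight $j - (w_P - w_{P'})$, by Lemma \ref{lem:pure}. As $P \boxtimes \D P'$ has weight $w_P - w_{P'}$, the module $h(\mc F)$ is pure.

By the K\"unneth formula, the extension algebra of $\mc L \boxtimes \D \mc L$ is $\mc A \otimes \mc A^{op}$. The above isomorphisms identify $h(\mc F)$ with the bimodule $\mc A$. Further
\[
\Tor_i^{\mc A \otimes \mc A^{op}} (\mc A, L_P \otimes L_{P'}^\vee) \cong \Tor_i^{\mc A}(L_{P'}^\vee, L_P) \cong \Ext^i_{\mc A}(L_P,L_{P'})^\vee .
\]
Now use \eqref{eq:HA} and Proposition \ref{prop:Tor}, summed over $j$. The operation $[2n](n)$ does not change the difference between weight and perverse degree.
\end{proof}

\section{Extensions between Arthur packets}
\label{sec:Arthur}

\subsection{The slice and its function} \

We fix an Arthur parameter $\psi$ and we omit it from $N_\psi, S_\psi, \ell_\psi$ and $\mf z_\psi$. Notice that $e_1,e_2 \in \mf g_1$ and $f_1,f_2 \in \mf g_{-1}$. Let $\gamma (t) = t^{h_2} \in G_0$, so that $\gamma (-1) = s_\psi$. Consider
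\[
\beta : G_0 \times S \to V, \qquad \beta (g,s) = gs .
\]
For $s \in S$ we define a vector space $\mf a_s$ and a linear function $\theta_s$ on it:
\[
\mf a_s = \{ \xi \in \mf g_0 : [\xi,s] \in N \}, \qquad \theta_s (\xi) = \kappa (f_2,[\xi,s]) .
\]

\begin{lem}\label{lem:slice}
\enuma{
\item The cocharacter $\gamma$ fixes $e_1$, it has positive weights on $N$, and $\ell (\gamma (t) s) = t^2 \ell (s)$.
\item The map $\beta$ is smooth. The spaces $\mf a_s$ form a vector bundle $\mf a$ on $S$, and $\mf a_{e_1}$ is the centralizer of $e_1$ in $\mf g_0$.
\item The section $\theta$ of $\mf a^\vee$ vanishes at $e_1$ and nowhere else. Its derivative at $e_1$ is a surjection $\mf a_{e_1} \to N^\vee$ with kernel $\mf z$.
}
\end{lem}
\begin{proof}
(a) The eigenvalues of $\ad (h_1)$ on $\ker \ad (f_1)$ are $\leq 0$, and $\ad (h_1 + h_2) = 2$ on $V$. So the eigenvalues of $\ad (h_2)$ on $N$ are $\geq 2$. The other claims follow from $[h_2,e_1] = 0$ and $[h_2,f_2] = -2 f_2$.

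(b) By $\mf{sl}_2$-theory $V = [\mf g_0,e_1] \oplus N$. This identifies $\mf a_{e_1}$ and shows that $\beta$ is smooth at $(1,e_1)$. The smooth locus is open, and it is stable under $G_0$ and under $(g,s) \mapsto (g \gamma (t)^{-1}, \gamma (t) s)$. By (a) it is all of $G_0 \times S$. Hence $\mf g_0 \to V / N : \xi \mapsto [\xi,s]$ is surjective for every $s$, and the kernels form a vector bundle.

(c) Since $[e_1,f_2] = 0$, we have $\kappa (f_2,[\xi,e_1]) = 0$ for all $\xi \in \mf g_0$. So
\[
\theta_{e_1 + v}(\xi) = \kappa ([f_2,\xi],v) \qquad v \in N, \; \xi \in \mf a_{e_1+v} .
\]
Thus $\theta$ vanishes at $e_1$. The form $\kappa$ identifies $N^\vee$ with $\mf g_{-1} \cap \ker \ad (e_1)$, and the derivative of $\theta$ becomes
\begin{equation}\label{eq:adf}
\ad (f_2) : \mf g_0 \cap \ker \ad (e_1) \longrightarrow \mf g_{-1} \cap \ker \ad (e_1) .
\end{equation}
The kernel of \eqref{eq:adf} is $\mf z$. The space $\ker \ad (e_1)$ is a sum of eigenspaces for $\ad (h_1)$, with eigenvalues $p \geq 0$, and each of these is a representation of the second triple. On such an eigenspace, \eqref{eq:adf} is the lowering operator from $h_2$-weight $-p$ to $h_2$-weight $-p-2$. It is surjective because $-p \leq 0$.

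Consequently $e_1$ is an isolated zero of $\theta$. The zero locus is stable under $\gamma$, so by (a) it contains no other point.
\end{proof}

\subsection{Microlocal stalks as global cohomology} \

Put $d = \dim G_0 e_1$. By Lemma \ref{lem:slice}.b, $S$ is transverse to all orbits. So for an equivariant perverse sheaf $\mc P$ on $V$, the complex $\mc P |_S [-d]$ is perverse. If $\mc P$ is pure of weight $w$, this complex is pure of weight $w-d$.

The tangent space of $S \cap G_0 s$ at $s$ is $[\mf a_s,s]$. By Lemma \ref{lem:slice}.c, $e_1$ is the only stratified critical point of $\ell$. The perverse sheaf of vanishing cycles ${}^p\phi_\ell (\mc P |_S [-d])$ is therefore supported at $e_1$. We define $\Phi_\psi (\mc P)$ to be its stalk. This is an exact functor to representations of $A_\psi$.

The surjectivity of \eqref{eq:adf} means that $(e_1,f_2)$ has an open orbit in the conormal bundle of $G_0 e_1$, a fact also proven in \cite[Proposition 6.1.1]{CFMMX}. Hence $\Phi_\psi$ is the microlocal stalk at a generic conormal vector, and $\dim \Phi_\psi (P)$ is the multiplicity of that conormal bundle in the characteristic cycle of $P$. Other normalizations of this functor differ from ours by a character of $A_\psi$.

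\begin{prop}\label{prop:global}
\enuma{
\item For $\mc F \in \mc D^b_{G_0}(V)$ there are natural $A_\psi$-equivariant isomorphisms
\[
H^{m-d}(S,\ell^{-1}(1); \mc F) \cong \Phi_\psi (\pH^m (\mc F)) .
\]
For complexes of mixed Hodge modules they respect the weight filtrations.
\item Let $\mc P$ be a pure Hodge module of weight $w$. The $+1$-eigenspace of $s_\psi$ on $\Phi_\psi (\mc P)$ is pure of weight $w-d$, and the $-1$-eigenspace is pure of weight $w-d-1$.
}
\end{prop}
\begin{proof}
(a) The action of $\gamma$ trivializes $\ell$ and $\mc F |_S$ over the double cover of $\C^\times$. It follows that $H^* (S,\ell^{-1}(1);\mc F)$ is the vanishing cohomology of $\ell_* (\mc F |_S)$ at $0$, and that the monodromy is the action of $\gamma (-1) = s_\psi$. As the monodromy has finite order, the limit weight filtration is the weight filtration of the fibre over $1$.

There is a natural map of mixed Hodge structures from this vanishing cohomology to the cohomology of ${}^p\phi_\ell (\mc F |_S)$ at $e_1$. We claim that it is bijective. Choose coordinates $v_j$ on $N$ with $\gamma$-weights $n_j > 0$, and put
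\[
B_R = \big\{ e_1 + v : \textstyle\sum_j |v_j|^{2/n_j} < R^2 \big\} .
\]
The target of the map is the cohomology of the pair $(B_\epsilon, B_\epsilon \cap \ell^{-1}(\eta))$, for $0 < \eta \ll \epsilon \ll 1$. The element $\gamma (\eta^{-1/2})$ sends this pair to $(B_R, B_R \cap \ell^{-1}(1))$, with $R = \epsilon \eta^{-1/2}$. By constructibility, restriction from $(S,\ell^{-1}(1))$ to the latter pair is an isomorphism in cohomology for large $R$. This proves the claim. Part (a) follows, because $\mc F \mapsto {}^p\phi_\ell (\mc F |_S [-d])$ is t-exact.

(b) The weight filtration on the vanishing cycles of a pure Hodge module of weight $w-d$ is the monodromy filtration. It is centred at $w-d$ on the unipotent part and at $w-d-1$ on the remaining part \cite{Sai}. Here the monodromy is the involution $s_\psi$, so the monodromy filtration is trivial.
\end{proof}

\subsection{The formula} \

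Let $\psi'$ be a second Arthur parameter with infinitesimal character $\sigma$. Let $X$, $X_1$ and $\delta$ be as in the introduction. The variety $X = \beta^{-1}(S_{\psi'})$ is affine, and it is smooth by Lemma \ref{lem:slice}.b.

\begin{thm}\label{thm:main}
For all $\rho \in \Irr (A_\psi)$, $\rho' \in \Irr (A_{\psi'})$ and $i \in \Z$:
\[
\dim \Ext^i_{\mh H}(\Pi_{\psi,\rho},\Pi_{\psi',\rho'}) = \sum_m \dim \Hom_{A_\psi \times A_{\psi'}} \big( \rho \boxtimes \rho'^\vee , \Gr^W_{m+i-\delta} H^m (X,X_1) \big) .
\]
\end{thm}
\begin{proof}
The pair $\Psi = (\psi,\psi')$ is an Arthur parameter for $G \times G$. Its slice is $S_\psi \times S_{\psi'}$, its function is $\ell_\Psi = \ell_\psi + \ell_{\psi'}$, and $s_\Psi = (s_\psi,s_{\psi'})$. Let $d$ be the codimension of $S_\Psi$ in $V \times V$.

We have $\alpha^{-1}(S_\Psi) = X$ and $\alpha^{-1}(\ell_\Psi^{-1}(1)) = X_1$. By Lemma \ref{lem:slice}, both $S_\Psi$ and $\ell_\Psi^{-1}(1)$ are transverse to the orbits of $G_0 \times G_0$. As $\alpha$ is equivariant, smooth base change shows that $\alpha_*$ commutes with restriction to these subvarieties. Proposition \ref{prop:global}.a gives
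\begin{equation}\label{eq:XPhi}
H^m (X,X_1) \cong H^m (S_\Psi, \ell_\Psi^{-1}(1); \alpha_* \C) \cong \Phi_\Psi \big( \pH^{m+d}(\alpha_* \C) \big) .
\end{equation}
The element $s_\Psi$ acts on $\rho \boxtimes \rho'^\vee$ by $(-1)^\delta$. By \eqref{eq:XPhi}, the exactness of $\Phi_\Psi$ and Proposition \ref{prop:global}.b, this representation has the same multiplicity in
\[
\Gr^W_{m+i-\delta} H^m (X,X_1) \qquad \text{and in} \qquad \Phi_\Psi \big( \Gr^W_{m+d+i} \, \pH^{m+d}(\alpha_* \C) \big) .
\]
By Proposition \ref{prop:diag}, the sum over $m$ of the latter spaces is
\[
\bigoplus\nolimits_{P,P'} \Phi_\Psi (P \boxtimes \D P')^{\oplus \dim \Ext^i_{\mh H}(L_P,L_{P'})} .
\]
Vanishing cycles commute with Verdier duality and satisfy the Thom--Sebastiani theorem \cite{Mas}. Hence
\[
\Phi_\Psi (P \boxtimes \D P') \cong \Phi_\psi (P) \boxtimes \Phi_{\psi'}(P')^\vee
\]
as representations of $A_\psi \times A_{\psi'}$. The multiplicity of $\rho \boxtimes \rho'^\vee$ in this space is the multiplicity of $L_P$ in $\Pi_{\psi,\rho}$ times that of $L_{P'}$ in $\Pi_{\psi',\rho'}$. Summing over $P$ and $P'$ finishes the proof.
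\end{proof}

\begin{ex}
Suppose that $\psi = \psi'$ is tempered, that is, $e_2 = 0$. Then $N = 0$, $X = Z_\psi$, $X_1 = \emptyset$ and $\delta = 0$. The ring $H^* (Z_\psi^\circ)$ is the exterior algebra on its space $\mr{Prim}$ of primitive classes, and a primitive class of degree $2j-1$ has weight $2j$. Theorem \ref{thm:main} becomes
\[
\dim \Ext^i_{\mh H}(\Pi_{\psi,\rho},\Pi_{\psi,\rho'}) = \dim \Hom_{A_\psi} \big( \rho, \rho' \otimes {\textstyle\bigwedge^i} \mr{Prim} \big) .
\]
This is the form that the result of \cite{OpSo} takes in terms of Langlands parameters.
\end{ex}

We write $[a]$ for the irreducible $a$-dimensional representation of $\mf{sl}_2$.

\begin{ex}\label{ex:GL8}
Let $G = GL_8 (\C)$ and
\[
\psi = \psi' = [2] \boxtimes [2] \; \oplus \; [3] \boxtimes [1] \; \oplus \; [1] \boxtimes [1] .
\]
Then $\pi = \Pi_\psi$ corresponds to an irreducible unitary representation of $GL_8 (F)$. The eigenspaces $U_{-1},U_0,U_1$ of $\sigma$ in $\C^8$ have dimensions $2,4,2$. The element $e_1$ has four Jordan strings, in degrees $\{-1,0\}$, $\{0,1\}$, $\{-1,0,1\}$ and $\{0\}$. The reductive quotient of its stabilizer in $G_0$ is a torus $T$ of rank four.

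The slice $S$ is a line. As coordinate $s$ we take the determinant of $x^2 : U_{-1} \to U_1$, for $x \in S$, scaled so that $s = \ell$. The points with $s \neq 0$ lie in the open orbit, with stabilizer $Z = GL_2 (\C)^2$. On $X$ we have the functions $s$ and $s' = \chi (g) s$, where $\chi = \det_{U_1} / \det_{U_{-1}}$.

The divisor $X^0 = \{ s = 0 \}$ is the stabilizer of $e_1$. Its complement is $Z \times (\C^\times)^2$, in which $X_1$ is given by $s + s' = 1$. The cohomology of $(\C^\times)^2$ relative to this line is spanned by one class of degree 2 and weight 4, which lifts $\mr{dlog} \, s \wedge \mr{dlog} \, \chi$. By the Gysin sequence, $H^* (X,X_1)$ is composed of the kernels and cokernels of the residue maps
\[
H^{p+2}(X \setminus X^0, X_1) = H^p (Z)(-2) \longrightarrow H^{p+1}(T)(-1) .
\]
The target is pure of weight $2p+4$. The part of that weight in the source is $\bigwedge^p H^1 (Z)$, and $H^1 (Z)$ is spanned by the classes of $\det_{U_{-1}}$ and $\det_{U_0}$. On this part the residue is multiplication by $\pm \mr{dlog} \, \chi$. That is injective, because the three characters $\det_{U_j}$ are independent on $T$.

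We record weight minus degree by a variable $t$. The sources contribute $t^2 (1+t)^4$, the targets contribute $(1+t)^4$, and $(t + t^2)(1+t)^2$ cancels. Therefore
\[
\sum\nolimits_i \dim \Ext^i_{\mh H}(\pi,\pi) \, t^i = (1+t)^2 (1 + t + t^2 + 2 t^3 + t^4) .
\]
The total dimension is 24, so $\Ext^*_{\mh H}(\pi,\pi)$ is not an exterior algebra.
\end{ex}

\section{Comparison with Lie algebra cohomology}
\label{sec:Lie}

\subsection{An upper bound} \

We keep the notations of Section \ref{sec:Arthur}. Now we take the microlocal stalk of $\alpha_* \C$ in only one variable, and we compute it with $\mc D$-modules. Let $e^\ell$ be the trivial line bundle with connection $\mr d + \mr d \ell$, on $S$ or on a product with $S$.

\begin{lem}\label{lem:Dmod}
The cohomology modules of $\beta_+ (e^\ell)$ are $G_0$-equivariant $\mc D$-modules of finite length. The total multiplicity of $\mc M_P$ in them is $\dim \Ext^*_{\mh H}(\Pi_\psi,L_P)$.
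\end{lem}
\begin{proof}
Consider a regular holonomic $\mc D$-module on the affine line, with coordinate $z$, which is smooth away from $0$. After a twist by $e^z$, its de Rham cohomology lives only in degree $0$, and has the dimension of its space of vanishing cycles at $0$. It suffices to check this for the simple modules. These are the structure sheaf, the delta module and the nontrivial Kummer modules, for which both dimensions are respectively $0$, $1$ and $1$.

Let $\mc M$ be an equivariant $\mc D$-module on $V$ with simple de Rham complex $P_1$. We apply the above to $\ell_+ (\mc M |_S)$. By Proposition \ref{prop:global}.a, the de Rham cohomology of $\mc M |_S \otimes e^\ell$ has dimension $\dim \Phi_\psi (P_1)$. It lives in a single degree, which does not depend on $\mc M$.

For an equivariant $\mc D$-module $\mc N$ on $V \times V$ we put
\[
\Theta (\mc N) = \mr{pr}_{2,+} ( \mc N |_{S \times V} \otimes e^\ell ) .
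\]
Up to a fixed shift, $\Theta$ sends the simple module $\mc M \boxtimes \mc M_P$ to a sum of $\dim \Phi_\psi (P_1)$ copies of $\mc M_P$. So up to that shift it is exact on equivariant modules of finite length.

By base change, $\Theta (\alpha_+ \mc O)$ is a shift of $\beta_+ (e^\ell)$. The de Rham complex of $\alpha_+ \mc O$ is a shift of $\alpha_* \C$. By Proposition \ref{prop:diag}, the multiplicity that we want is
\[
\sum\nolimits_{P_1} \dim \Phi_\psi (P_1) \, \dim \Ext^*_{\mh H}(L_{P_1},L_P) = \dim \Ext^*_{\mh H}(\Pi_\psi,L_P) . \qedhere
\]
\end{proof}

\begin{thm}\label{thm:bound}
For every irreducible algebraic representation $E$ of $G_0$:
\[
\sum\nolimits_P m(E,P) \dim \Ext^*_{\mh H}(\Pi_\psi,L_P) \leq \dim H^* (\mf z, E^\vee \otimes \det N) .
\]
\end{thm}
\begin{proof}
The functor $\Hom_{G_0}(E,\Gamma (V,?))$ is exact, because $V$ is affine and $G_0$ is reductive. The map $\beta$ is smooth and affine, so $\Gamma (V,\beta_+ (e^\ell))$ is computed by the relative de Rham complex of $\beta$, with differential $\mr d + \mr d \ell \wedge$. The relative tangent space at $(1,s)$ is
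\[
\{ (\xi,-[\xi,s]) : \xi \in \mf a_s \} ,
\]
and on it $\mr d \ell$ equals $-\theta_s$. By Lemma \ref{lem:Dmod} and Frobenius reciprocity, the left hand side of the theorem is the dimension of the cohomology of the complex
\[
C^q = \Gamma \big( S, {\textstyle\bigwedge^q} \mf a^\vee \big) \otimes E^\vee \qquad \text{with differential} \quad \mr d - \theta \wedge .
\]

The action $(g,s) \mapsto (g \gamma (t)^{-1}, \gamma (t) s)$ preserves $\beta$ and commutes with $G_0$. It defines a grading on each $C^q$, which is bounded below by Lemma \ref{lem:slice}.a. The operator $\mr d$ has degree $0$ and $\theta \wedge$ has degree $2$. Let $F_p C^q$ be the part of degree at most $2(p+q)+1$. This filtration of complexes is exhaustive and bounded below, so its spectral sequence converges. The first page is $H^* (C,\theta \wedge)$, with the differential induced by $\mr d$.

The graded $\mc O (S)$-module $\Gamma (S,\mf a)$ is projective, hence free. We choose a homogeneous basis $\eta_1,\ldots,\eta_r,\zeta_1,\ldots,\zeta_l$ such that the $\zeta_j (e_1)$ form a basis of $\mf z$. By Lemma \ref{lem:slice}.c, $r = \dim N$ and the differentials of the functions $\theta (\eta_j)$ at $e_1$ form a basis of $N^\vee$. These functions are homogeneous, so they freely generate the algebra $\mc O (S)$. Each $\theta (\zeta_j)$ vanishes to second order at $e_1$. Subtracting combinations of $\eta_1,\ldots,\eta_r$, we can achieve that $\theta (\zeta_j) = 0$, without changing $\zeta_j (e_1)$.

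Now $(C,\theta \wedge)$ is the tensor product of the Koszul complex of a system of coordinates with $\bigwedge^* \mf z^\vee \otimes E^\vee$. So evaluation at $e_1$ identifies $H^* (C,\theta \wedge)$ with the subspace
\begin{equation}\label{eq:ideal}
\big( {\textstyle\bigwedge^r} (\mf a_{e_1} / \mf z)^\vee \wedge {\textstyle\bigwedge^*} \mf a_{e_1}^\vee \big) \otimes E^\vee \; \subset \; {\textstyle\bigwedge^*} \mf a_{e_1}^\vee \otimes E^\vee .
\end{equation}
Evaluation at $e_1$ is the restriction of relative forms to the subvariety $Z_{G_0}(e_1) \times \{e_1\}$ of $\beta^{-1}(e_1)$. It therefore transforms $\mr d$ into the Chevalley--Eilenberg differential of the Lie algebra $\mf a_{e_1}$ with coefficients in $E^\vee$.

The subspace \eqref{eq:ideal} is the last step of the Hochschild--Serre filtration for the subalgebra $\mf z \subset \mf a_{e_1}$. Up to a shift by $r$, it is the Chevalley--Eilenberg complex of $\mf z$ with coefficients in $E^\vee \otimes \det (\mf a_{e_1} / \mf z)^\vee$. By \eqref{eq:adf}, $(\mf a_{e_1} / \mf z)^\vee \cong N$ as $\mf z$-modules. So the second page of the spectral sequence is $H^{*-r}(\mf z, E^\vee \otimes \det N)$.
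\end{proof}

\subsection{Powers of Speh representations} \

From now on $G = GL_n (\C)$ with $n = kab$, and $\psi$ is the sum of $k$ copies of $[a] \boxtimes [b]$. We put $\mu = \min (a,b)$ and $P = \IC (G_0 e_1,\C)$. The algebra $\mh H$ is the graded Hecke algebra of $GL_n$. The module $\pi = L_P$ is parabolically induced from $k$ copies of a Speh module $u$; that induced module is irreducible by \cite{Ber}. As $\Phi_\psi (P) = \C$, the module $\pi$ is a summand of $\Pi_\psi$.

\begin{lem}\label{lem:char}
There exists a character $\chi$ of $G_0$ with $m(\chi,P) \geq 1$.
\end{lem}
\begin{proof}
We decompose $\C^n$ into $k$-dimensional spaces $U_{r,c}$, with $1 \leq r \leq b$ and $1 \leq c \leq a$, on which $h_1 = 2c-a-1$ and $h_2 = 2r-b-1$. The eigenvalue of $\sigma$ on $U_{r,c}$ is $r+c$ plus a constant.

Let $R \subset G_0$ be the parabolic subgroup of elements that do not decrease $c$, with Levi factor $\prod_{r,c} GL (U_{r,c})$. Let $V_+ \subset V$ be the space of maps that strictly increase $c$. The action map
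\[
\nu : Y = G_0 \times^R V_+ \longrightarrow V
\]
is proper. Its image is the closure of $G_0 e_1$, because $[\mr{Lie}(R),e_1] = V_+$. It is an isomorphism over $G_0 e_1$, because there the filtration by $c$ must be the filtration by the kernels of the powers of the nilpotent element.

We compute the determinant of $R$ on $V_+ \oplus \mf g_0 / \mr{Lie}(R)$. This space is a sum of blocks $\Hom (U,U')$, each of which contributes $\det_{U'}^k \det_U^{-k}$. The numbers of blocks with target or source $U_{r,c}$ are
\[
\begin{array}{l|cc}
 & \text{target } U_{r,c} & \text{source } U_{r,c} \\ \hline
V_+ & \min (b-r+1,c-1) & \min (r,a-c) \\
\mf g_0 / \mr{Lie}(R) & \min (r-1,a-c) & \min (b-r,c-1)
\end{array}
\]
So the exponent of $\det_{U_{r,c}}$ is $k (\mb 1_{r+c \geq b+2} - \mb 1_{r+c \leq a})$. This depends only on $r+c$, which means that the character extends to $G_0$. Consequently $Y$ carries a nowhere vanishing form of top degree, on which $G_0$ acts by a character.

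There is a natural equivariant map $\nu_* \omega_Y \otimes \omega_V^{-1} \to H^0 (\nu_+ \mc O_Y)$. It is injective away from the boundary of $G_0 e_1$, where $\nu$ is a closed embedding. By the decomposition theorem, $H^0 (\nu_+ \mc O_Y)$ is the direct sum of $\mc M_P$ and modules supported on that boundary. So our form gives a nonzero semi-invariant section of $\mc M_P$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $\dim \Ext^*_{\mh H}(\pi,\pi) \leq 2^{k \mu}$.
\end{lem}
\begin{proof}
Let $x$ and $y$ act on $\C^n$ as $e_1$ and $f_2$, with degrees $1$ and $-1$. Then $\C^n$ is a free module over $\C [x,y] / (x^a,y^b)$, on $k$ generators of equal degree. The Lie algebra $\mf z$ consists of its endomorphisms of degree zero. Writing $z = xy$, we get
\[
\mf z \cong \mf{gl}_k \otimes \C [z] / (z^\mu) .
\]
By Theorem \ref{thm:bound} and Lemma \ref{lem:char},
\[
\dim \Ext^*_{\mh H}(\pi,\pi) \leq \dim H^* (\mf z,\chi'), \qquad \chi' = \chi^{-1} \otimes \det N .
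\]
Here $\chi'$ comes from an algebraic character of $GL_k (\C [z] / (z^\mu))$, so from a power of the determinant at $z=0$. If it were nontrivial, the centre of $\mf z$ would act nontrivially on it. Then the cohomology would vanish, which is impossible. So $\chi'$ is trivial.

The strong Macdonald theorem \cite[Theorem A]{FGT} says that, for a reductive Lie algebra $\mf l$, the ring $H^* (\mf l \otimes \C [z] / (z^\mu))$ is an exterior algebra on $\mu \cdot \mr{rank}(\mf l)$ generators. Hence $\dim H^* (\mf z) = 2^{k\mu}$.
\end{proof}

\begin{thm}\label{thm:Speh}
We have $\sum_i \dim \Ext^i_{\mh H}(\pi,\pi) \, t^i = \prod_{j=1}^{\mu} (1 + t^{2j-1})^k$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:upper}, it suffices to show that every coefficient on the left is at least the corresponding coefficient on the right.

For finite dimensional modules $M,M'$ over the graded Hecke algebra of $GL_n$, the groups $\Ext^i (M,M')$ are the cohomology of a complex
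\begin{equation}\label{eq:Koszul}
\Hom_{S_n} \big( M \otimes {\textstyle\bigwedge^i} \C^n, M' \big) ,
\end{equation}
see \cite[\S 3]{Cha}. Its differential is an alternating sum of commutators with the elements $\tilde v = v - \frac12 \sum_{\epsilon > 0} \langle v,\epsilon^\vee \rangle s_\epsilon$, where $v \in \C^n$ and $\epsilon$ runs through the positive roots.

We first recall the case $k=1$, from \cite{ChZh,Che}. The restriction of $u$ to $S_{ab}$ is the irreducible representation given by a rectangle with sides $a$ and $b$, and the elements $\tilde v$ act on $u$ by scalars \cite{BaMo}. So for $M = M' = u$ the differential in \eqref{eq:Koszul} vanishes. The representation $\bigwedge^i \C^{ab}$ is induced from $\mr{sgn} \boxtimes \mr{triv}$ on $S_i \times S_{ab-i}$. The restriction of $u$ to that subgroup is $\bigoplus_\lambda \lambda \boxtimes \lambda^c$, where $\lambda$ runs through the partitions of $i$ inside the rectangle and $\lambda^c$ is the complementary partition. Hence $\dim \Ext^i (u,u)$ is the number of self-conjugate partitions of $i$ inside the rectangle. Cutting these into diagonal hooks, we find
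\begin{equation}\label{eq:one}
\sum\nolimits_i \dim \Ext^i (u,u) \, t^i = \prod\nolimits_{j=1}^{\mu} (1 + t^{2j-1}) .
\end{equation}

For $z \in \C^k$, let $\pi_z$ be induced from the tensor product of the twists of $u$ by $z_1,\ldots,z_k$. Suppose that $z_p - z_q \notin \Z$ for all $p \neq q$, and restrict $\pi_z$ to the parabolic subalgebra. In its Mackey filtration, only the term for the trivial double coset has the central character of the inducing module. By Frobenius reciprocity and the K\"unneth formula
\begin{equation}\label{eq:generic}
\Ext^*_{\mh H}(\pi_z,\pi_z) \cong \Ext^* (u,u)^{\otimes k} .
\end{equation}
These $z$ are Zariski dense in $\C^k$. For $M = M' = \pi_z$, the terms of \eqref{eq:Koszul} do not depend on $z$ and the differential is polynomial in $z$. So the dimension of each cohomology group is upper semicontinuous in $z$. As $\pi_0 = \pi$, equations \eqref{eq:one} and \eqref{eq:generic} give the required inequalities.
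\end{proof}

\begin{thebibliography}{CFMMX}

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld,
``Graded Hecke algebras for disconnected reductive groups'',
in: \emph{Geometric aspects of the trace formula}, Springer, 2018.

\bibitem[BaMo]{BaMo} D. Barbasch, A. Moy,
``Classification of one $K$-type representations'',
Trans. Amer. Math. Soc. {\bf 351} (1999).

\bibitem[Ber]{Ber} J. Bernstein,
``$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case)'',
in: Lecture Notes in Math. {\bf 1041}, Springer, 1984.

\bibitem[Cha]{Cha} K.Y. Chan,
``On a twisted Euler--Poincar\'e pairing for graded affine Hecke algebras'',
arXiv:1407.0956.

\bibitem[ChZh]{ChZh} K.Y. Chan, P. Zhou,
``On Ext-groups between Arthur-type modules of the graded Hecke algebras of type A'',
arXiv:2611.22961.

\bibitem[Che]{Che} Q. Chen,
``The extension groups of one $K$-type representations of graded Hecke algebra'',
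arXiv:2611.04535.

\bibitem[CFMMX]{CFMMX} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek, B. Xu,
``Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples'',
Mem. Amer. Math. Soc. {\bf 276} (2022).

\bibitem[CuRa]{CuRa} C. Cunningham, M. Ray,
``Proof of Vogan's conjecture on Arthur packets for $GL_n$ over $p$-adic fields'',
Manuscripta Math. (2026).

\bibitem[Dat]{Dat} J.-F. Dat,
``Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale'',
Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006).

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski, C. Teleman,
``The strong Macdonald conjecture and Hodge theory on the loop Grassmannian'',
Ann. of Math. {\bf 168} (2008).

\bibitem[GaGi]{GaGi} W.L. Gan, V. Ginzburg,
``Quantization of Slodowy slices'',
Int. Math. Res. Not. (2002).

\bibitem[Han]{Han} P. Hanlon,
``Cyclic homology and the Macdonald conjectures'',
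Invent. Math. {\bf 86} (1986).

\bibitem[Kat]{Kat} S. Kato,
``An algebraic study of extension algebras'',
Amer. J. Math. {\bf 139} (2017).

\bibitem[Lus]{Lus} G. Lusztig,
``Cuspidal local systems and graded Hecke algebras. II'',
in: \emph{Representations of groups}, CMS Conf. Proc. {\bf 16}, 1995.

\bibitem[Mas]{Mas} D. Massey,
``The Sebastiani--Thom isomorphism in the derived category'',
Compositio Math. {\bf 125} (2001).

\bibitem[OpSo]{OpSo} E. Opdam, M. Solleveld,
``Extensions of tempered representations'',
Geom. Funct. Anal. {\bf 23} (2013).

\bibitem[Orl]{Orl} S. Orlik,
``On extensions of generalized Steinberg representations'',
J. Algebra {\bf 293} (2005).

\bibitem[Qad]{Qad} M.S. Qadri,
``Non-tempered Ext branching laws for the $p$-adic general linear group'',
arXiv:2402.07423.

\bibitem[Sai]{Sai} M. Saito,
``Mixed Hodge modules'',
Publ. Res. Inst. Math. Sci. {\bf 26} (1990).

\bibitem[Sol1]{Sol1} M. Solleveld,
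``Graded Hecke algebras and equivariant constructible sheaves on the nilpotent cone'',
arXiv:2205.07490.

\bibitem[Sol2]{Sol2} M. Solleveld,
``Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan--Lusztig conjecture'',
arXiv:2106.03196.

\bibitem[Spr]{Spr} T.A. Springer,
``A purity result for fixed point varieties in flag manifolds'',
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 31} (1984).

\bibitem[Tub]{Tub} S. Tubach,
``Mixed Hodge modules on stacks'',
preprint, 2024.

\bibitem[VaVa]{VaVa} M. Varagnolo, E. Vasserot,
``Critical convolution algebras and quantum loop groups'',
preprint, 2023.

\bibitem[Vog]{Vog} D. Vogan,
``The local Langlands conjecture'',
in: \emph{Representation theory of groups and algebras}, Contemp. Math. {\bf 145}, 1993.

\end{thebibliography}

\end{document}
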